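\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mot}{\mathfrak{h}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Imm}{\mathrm{Im}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Nm}{\mathrm{Nm}}
\renewcommand{\div}{\mathrm{div}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[theor]{Example}
\newtheorem{quest}[theor]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$K_1$-cycles and the Lefschetz standard conjecture}
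\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any characteristic, the Lefschetz standard conjecture is shown to be
equivalent to the following statement: in a fibration over a curve, every
residue of a $K_1$-cycle is homologous to a linear combination of residues of
decomposable $K_1$-cycles. The numerical form of this statement is contained in
a question of S.\,Gorchinskiy about the biextension of Chow groups. A positive
answer to his question is shown to imply the hard Lefschetz theorem for cycles
modulo numerical equivalence and a weight decomposition of numerical motives.
Both results come from an unconditional construction of $K_1$-cycles on
hypersurface sections.
\end{abstract}

\section{Introduction}

A cycle $Z$ of codimension $p$ on a smooth projective variety $X$ over a field
$k$ can be tested in two ways. One can intersect it with $p$-dimensional cycles
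and get integers. One can also take a {\it $K_1$-cycle}
$\xi=\sum(T_\alpha,g_\alpha)$, where the $g_\alpha$ are rational functions on
$p$-dimensional subvarieties $T_\alpha$ with $\sum\div(g_\alpha)=0$, and get an
element
$$
\langle Z,\xi\rangle=\prod_\alpha g_\alpha(T_\alpha\cap Z)\in k^*,
$$
which we call a {\it period} of $Z$. Does the second test detect anything that
the first one misses?

The question comes from the theory of heights. S.\,Bloch proved in
\cite[Lemma 1]{Blo89} that all periods of a homologically trivial cycle are
equal to~$1$. His biextension of Chow groups by $k^*$, which is the algebraic
part of the height pairing of \cite{Blo84} and \cite{Bei87}, is well defined for
this reason. S.\,Gorchinskiy observed in \cite[Question 2.4]{Gor} that, by the
standard conjectures, periods of {\it numerically} trivial cycles should be roots
of unity, and he asked for a purely algebraic proof. Such a proof would free the
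biextension from cohomology. The statement looks far weaker than the standard
conjectures, since it concerns only those $K_1$-cycles that happen to exist,
and few constructions of them are known. We show that there are enough
$K_1$-cycles to recover the Lefschetz standard conjecture.

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over
its prime field, for instance $\Omega=\C$, and a prime
$l\ne\mathrm{char}(\Omega)$. By a {\it fibration} we mean a surjective morphism
$f:\Xc\to C$ from a smooth projective variety to a smooth projective curve. Let
$F$ be the class of a fiber. A $K_1$-cycle $\xi$ on the generic fiber has a
{\it residue} $\partial_t\xi$ at each point $t\in C$; this is a cycle on
$f^{-1}(t)$. If $\xi$ is decomposable, i.e., if all $g_\alpha$ are functions on
$C$, then the residue has the form $F\cdot\Gamma$ for a cycle $\Gamma$ on $\Xc$.
Let $A(\Xc)$ be the $\Q_l$-span of algebraic classes in $l$-adic cohomology, and
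let $N(\Xc)$ be the ring of rational cycles modulo numerical equivalence.
Consider the following conditions, imposed on all fibrations over $\Omega$, all
$\xi$, and all $t$:
\begin{itemize}
\item[(H)] the cohomology class of $\partial_t\xi$ belongs to $F\cdot A(\Xc)$;
\item[(N)] the numerical class of $\partial_t\xi$ belongs to $F\cdot N(\Xc)$.
\end{itemize}

Our first main result is that {\it condition {\rm(H)} is equivalent to the
Lefschetz standard conjecture for all smooth projective varieties over~$\Omega$}
(Theorem~\ref{theor-hom}). Over $\C$ it is therefore equivalent to the whole set
of Grothendieck's standard conjectures.

The second one concerns Gorchinskiy's question. Condition (N) holds if and only
if all periods of numerically trivial cycles are algebraic over the prime field
(Proposition~\ref{prop-periods}). In positive characteristic this is exactly the
statement he asks about, and in characteristic zero it is a weaker one. We prove
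that {\it if these periods are algebraic, then the maps
$$
h^{d-2p}:N^p(X)\to N^{d-p}(X),\qquad 2p\le d=\dim X,
$$
are bijective for all smooth projective $X$ and all ample $h$}
(Theorem~\ref{theor-num}). Numerical motives then have a weight decomposition
that satisfies the hard Lefschetz theorem. Altogether,
$$
\begin{array}{ccc}
\mbox{Lefschetz standard conjecture}&\Longleftrightarrow&\mbox{(H)}\\
&&\Downarrow\\
\mbox{numerically trivial cycles have algebraic periods}&\Longleftrightarrow&\mbox{(N)}\\
\Downarrow&&\\
\mbox{hard Lefschetz modulo numerical equivalence.}&&
\end{array}
$$
Thus any proof of the statement in Gorchinskiy's question, algebraic or not,
would establish the numerical form of the Lefschetz standard conjecture for all
varieties. In positive characteristic the diagram also shows that the statement
follows from the Lefschetz conjecture alone, with no use of the standard
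conjecture of Hodge type.

The geometric input is unconditional (Theorem~\ref{theor-constr}). Given a
subvariety $W\subset X$ of dimension $p$ with $0<2p<\dim X$, we construct a
smooth hypersurface section $Y$ over a purely transcendental extension of the
ground field with two properties. All $p$-cycles on $Y$ are restrictions of
cycles on $X$, so their images in $X$ are divisible by the hyperplane class.
Nevertheless, $Y$ carries a $K_1$-cycle whose residue is a non-zero multiple of
$W$. The variety $Y$ is the generic member of a linear system whose base scheme
is a thickening of the intersection of two rationally equivalent degeneracy loci.

Several statements are known to imply the Lefschetz standard conjecture. Among
them are the hard Lefschetz theorem for algebraic classes (S.\,Kleiman
\cite{Kle68}) and the existence of the motivic $t$-structure; over $\C$ the
conjecture is equivalent to a weak form of Suslin's conjecture on Lawson homology
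(A.\,Beilinson \cite{Bei12}). In the study of fibrations and heights, conjectures
of this kind have served as hypotheses: see Y.\,Andr\'e \cite{And}, S.\,Bloch,
H.\,Gillet, and C.\,Soul\'e \cite{BGS}, S.-W.\,Zhang \cite{Zha}, and B.\,Kahn
\cite{Kah}, who conjectures that his refined height pairing is defined on
numerically trivial cycles. Our deduction of (H) from the Lefschetz conjecture is
close in spirit to Andr\'e's deformation principle. The main point of this paper
is the passage in the opposite direction.

None of the statements in the diagram is proved here unconditionally, and one
implication between them remains open.

\begin{quest}
Does (N) imply (H)?
\end{quest}

Section~\ref{section-prelim} collects what is needed about $K_1$-cycles, the
Lefschetz conjecture, and numerical motives. The construction occupies
Section~\ref{section-constr}; it uses no cohomology.
Sections~\ref{subsection-vertical} and~\ref{subsection-hom} treat condition (H),
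Section~\ref{subsection-num} treats condition (N), and
Section~\ref{subsection-biext} returns to the biextension.

\section{Preliminary results}\label{section-prelim}

Varieties are integral. By $H^*(X)$ we denote geometric cohomology with
coefficients in $\Q_l$, and we omit Tate twists. Upper indices of groups of
cycles refer to codimension and lower indices refer to dimension.

\subsection{Facts on $K_1$-cycles}\label{subsection-K1}

A {\it $K_1$-chain of dimension $p$} on a variety $X$ over a field $K$ is a finite
sum $\xi=\sum(T_\alpha,g_\alpha)$, where $T_\alpha\subset X$ are $p$-dimensional
subvarieties and $g_\alpha\in K(T_\alpha)^*$. It is a {\it $K_1$-cycle} if
$\div(\xi)=\sum\div(g_\alpha)$ vanishes. For a $p$-cycle
$\Gamma=\sum n_\alpha T_\alpha$ and $a\in K^*$, we have the decomposable
$K_1$-cycle $\Gamma\otimes a=\sum(T_\alpha,a^{n_\alpha})$.

Let $X$ be regular and projective of dimension $d$. The $K_1$-cycles of dimension
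$p$ modulo tame symbols form the group
$H^{d-p}(X,\mathcal K_{d+1-p})=CH^{d+1-p}(X,1)$. These groups have pull-backs,
push-forwards, and an action of the Chow ring, related by the projection formula
(see \cite{Gil}, \cite{Ros}). For $Z\in CH^p(X)$, the period
$\langle Z,\xi\rangle\in K^*$ is the push-forward of $Z\cdot\xi$ to the point. In
general position it is given by the formula in the introduction (see
\cite[Section 2.2]{Gor}). For smooth $X$, periods commute with extensions of $K$.
If $g:X'\to X$ is a generically finite surjective morphism of degree $n$ between
regular projective varieties, then
\begin{equation}\label{eq-projection}
g_*g^*\xi=n\,\xi,\qquad \langle g^*Z,g^*\xi\rangle=\langle Z,\xi\rangle^n,
\end{equation}
and $g^*$ preserves numerical triviality.

Now let $f:\Xc\to C$ be a fibration over a field $k$. Its generic fiber
$\Xc_\eta$ is a regular projective variety over $k(C)$. Let $\xi$ be a
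$K_1$-cycle of dimension $p$ on $\Xc_\eta$. Taking closures of the $T_\alpha$ gives
a $K_1$-chain $\overline{\xi}$ on $\Xc$ whose divisor lies in finitely many
fibers:
\begin{equation}\label{eq-sum}
\div(\overline{\xi})=\sum_{t\in C}\partial_t\xi .
\end{equation}
This defines the residues. The class of $\partial_t\xi$ in $CH_p(f^{-1}(t))$
depends only on the class of $\xi$, and $\partial_t$ commutes with push-forwards
over $C$. For $Z\in CH^p(\Xc)$ and a rational point $t\in C$, we have
\begin{equation}\label{eq-order}
\ord_t\langle Z_\eta,\xi\rangle=\deg(Z\cdot\partial_t\xi).
\end{equation}
Indeed, a representative of $Z$ in general position cuts out on $\overline{\xi}$ a
$K_1$-chain of dimension one. Its push-forward to $C$ is the function
$\langle Z_\eta,\xi\rangle$, its divisor is $Z\cdot\div(\overline{\xi})$, and
$\div$ commutes with push-forwards.

The following standard lemma lets us change fields freely.

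\begin{lemma}\label{lemma-extension}
Let $Y$ be a smooth projective variety over $K$ and let $K\subset E$ be any field
extension.
\begin{itemize}
\item[(i)] A cycle on $Y$ is numerically trivial if and only if it becomes
numerically trivial on $Y_E$.
\item[(ii)] Suppose that $Y\subset X_K$, where $X$ is a smooth projective variety
over an algebraically closed subfield $k\subset K$. Then the classes of cycles on
$Y$ and the classes of cycles on $Y_E$ span the same subspace of $H^*(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Spread out a cycle $\alpha$ on $Y_E$ to a family over a regular $K$-variety.
Specialize it at a closed point $s$ and push the result forward to $Y$. We get a
cycle $\beta$ with $\deg(Z\cdot\beta)=[K(s):K]\deg(Z_E\cdot\alpha)$ for every cycle
$Z$ on $Y$. This gives (i). In (ii), the class in $H^*(X)$ is constant in the
family, and the Galois group of $K$ acts trivially on $H^*(X)$. Hence the class of
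$\beta$ is $[K(s):K]$ times the class of $\alpha$.
\end{proof}

\subsection{Facts on the Lefschetz standard conjecture}\label{subsection-standard}

Here and in Section~\ref{subsection-motives} the ground field is algebraically
closed. Let $X$ be a smooth projective variety of dimension $d$. An operator $L$
of degree two on $H^*(X)$ is a {\it Lefschetz operator} if all the maps
$L^j:H^{d-j}(X)\to H^{d+j}(X)$ are bijective. In this case there is a unique
operator $\Lambda(L)$ of degree $-2$ such that $[L,\Lambda(L)]$ acts on
$H^{d+j}(X)$ as multiplication by $j$. Lefschetz operators form a Zariski open set,
on which $\Lambda(L)$ is a regular function of $L$. Multiplication by an ample class
$h$ is a Lefschetz operator by \cite{Del}.

The {\it Lefschetz standard conjecture} $B(X)$ says that $\Lambda(h)$ is induced by
an algebraic correspondence with rational coefficients. It is independent of $h$.
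It holds if and only if, for each $j\ge0$, some algebraic correspondence induces an
isomorphism $H^{d+j}(X)\to H^{d-j}(X)$ (see \cite[Section 2]{Kle68},
\cite[Section 4]{Kle94}).

\begin{lemma}\label{lemma-onestep}
Let $R$ stand for either $A$ or $N$. Suppose that $h:R_{p+1}(X)\to R_p(X)$ is
surjective for every smooth projective variety $X$, every very ample class $h$, and
every $p$ with $0<2p<\dim X$. Then $h^{d-2p}:R_{d-p}(X)\to R_p(X)$ is bijective for
every smooth projective $X$ of dimension $d$, every ample $h$, and $2p\le d$.
\end{lemma}
\begin{proof}
We may assume that $h$ is very ample, $p>0$, and $m=d-2p>0$. Consider
$X\times\P^{m-1}$ with the very ample class $h+y$, where $y$ is the hyperplane class
of $\P^{m-1}$. For $\alpha\in R_p(X)$, the class $\alpha\times\P^{m-1}$ has dimension
$p+m-1$, and $2(p+m-1)<d+m-1$. Therefore
$$
\alpha\times\P^{m-1}=(h+y)\sum_{j=0}^{m-1}\beta_jy^j,\qquad \beta_j\in R_{p+1+j}(X).
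$$
Comparison of coefficients gives $\alpha=h\beta_0$ and $\beta_{j-1}=-h\beta_j$ for
$1\le j\le m-1$. Thus $\alpha=\pm h^m\beta_{m-1}$, and our map is surjective. For
$R=A$ it is injective by the hard Lefschetz theorem. For $R=N$ its source and target
are dual to each other, so they have the same finite dimension.
\end{proof}

The next lemma is due to Kleiman. We repeat the argument because our coefficients
are $l$-adic.

\begin{lemma}\label{lemma-AB}
If the conclusion of Lemma~\ref{lemma-onestep} holds for $R=A$, then $B(X)$ holds
for all $X$.
\end{lemma}
\begin{proof}
Put $\Lambda=\Lambda(h)$ and polarize $X\times X$ by $h\otimes1+1\otimes h$. By
assumption, $A(X\times X)$ has a primitive decomposition, which is then induced by
that of $H^*(X\times X)$. Hence $A(X\times X)$ is stable under
$\Lambda\otimes1+1\otimes\Lambda$. By uniqueness, $\Lambda$ is self-adjoint for the
Poincar\'e pairing, so this operator sends the class of the diagonal to $2\Lambda$.
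It follows that the isomorphism $\Lambda^j:H^{d+j}(X)\to H^{d-j}(X)$ is a
$\Q_l$-linear combination of algebraic correspondences. Since $\Q^n$ is Zariski dense
in $\Q_l^n$, some rational combination of the same correspondences is also an
isomorphism.
\end{proof}

\subsection{Facts on numerical motives}\label{subsection-motives}

We say that {\it hard Lefschetz holds modulo numerical equivalence} if the conclusion
of Lemma~\ref{lemma-onestep} holds for $R=N$. Let $\mot(X)$ be the numerical motive
of $X$ with rational coefficients, so that
$\Hom(\mot(X),\mot(X')(r))=N^{d+r}(X\times X')$, where $d=\dim X$. The following
lemma explains why this property is the numerical form of the Lefschetz and K\"unneth
standard conjectures. The idea of extracting an $\mathfrak{sl}_2$-triple from
Jannsen's semisimplicity theorem is due to O.\,Smirnov~\cite{Smi}.

\begin{lemma}\label{lemma-motives}
Suppose that hard Lefschetz holds modulo numerical equivalence. Then all smooth
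projective varieties have decompositions $\mot(X)=\bigoplus_{j=0}^{2d}\mot^j(X)$ such
that
\begin{itemize}
\item[(i)] $\Hom(\mot^j(X),\mot^{j'}(X')(r))=0$ unless $j'=j+2r$;
\item[(ii)] for every ample $h$ and $j\ge0$, the morphism
$h^j:\mot^{d-j}(X)\to\mot^{d+j}(X)(j)$ is an isomorphism.
\end{itemize}
\end{lemma}
\begin{proof}
By \cite{Jan}, the motive $\mot(X)$ is a sum of simple motives. A simple motive $M$
is not isomorphic to $M(r)$ for $r\ne0$, because $\Hom(M,M(nr))=0$ for large $n$.
Hence the graded algebra $\bigoplus_r\Hom(\mot(X),\mot(X)(r))$ is a product of
endomorphism algebras of graded vector spaces over division algebras. Multiplication
by $h$ is an element $L$ of degree one in this algebra, and $L^{d+1}=0$. A homogeneous
Jordan basis for $L$ gives an $\mathfrak{sl}_2$-triple $(L,H,\Lambda)$ with $H$ of
degree zero. Let $\mot^{d+j}(X)$ be the summand on which $H=j$. Then (ii) holds for
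the chosen $h$.

Let $(L',H',\Lambda')$ be such a triple for a polarized variety $X'$ of dimension
$d'$. On $N(X\times X')$ the operator $E(a)=L'a+aL$ is multiplication by an ample
class. It satisfies hard Lefschetz with respect to two gradings. One is given by the
operator $a\mapsto H'a-aH$, as we have a product of two $\mathfrak{sl}_2$-actions. The
other one puts $N^{d+r}(X\times X')$ in degree $2r+d-d'$; here we use the assumption.
Both gradings split the monodromy filtration of $E$, and they commute. Therefore they
coincide, which is (i). Applying (i) to the identity of $\mot(X)$, we see that the
decomposition does not depend on $h$.
\end{proof}

\section{$K_1$-cycles on hypersurface sections}\label{section-constr}

Throughout this section $X$ is a smooth projective variety of dimension $d$ over an
algebraically closed field $k$, and $\OO(1)$ is a very ample line bundle with class
$h$. We fix a smooth hyperplane section $H=\{x=0\}$ and a subvariety $W\subset X$ of
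dimension $p$, where
$$
0<2p<d .
$$
We put $c=d-p$, so that $2c>d$.

\subsection{Pairs of degeneracy loci}\label{subsection-loci}

Kleiman showed in \cite{Kle69} how to replace cycles of small dimension by smooth
degeneracy loci. We need two such loci with a common hyperplane section.

\begin{lemma}\label{lemma-loci}
There exist non-empty smooth closed subschemes $W_0,W_1\subset X$ of pure dimension $p$
such that
\begin{itemize}
\item[(i)] $W_0$ and $W_1$ are rationally equivalent, and in $CH_p(X)_{\Q}$ their class
is congruent to $\pm(c-1)!\,[W]$ modulo $h\cdot CH_{p+1}(X)_{\Q}$;
\item[(ii)] both are transversal to $H$, and there are equalities of schemes
$$
W_0\cap H=W_1\cap H=W_0\cap W_1 .
$$
\end{itemize}
\end{lemma}
\begin{proof}
Take a resolution $0\to E_0\to G_{d-1}\to\ldots\to G_0\to\OO_W\to0$, where the $G_j$ are
sums of powers of $\OO(1)$. The sheaf $E_0$ is locally free. Put $E=(E_0\oplus\OO^c)(n)$;
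its rank $r$ is at least $c$. Modulo the ideal generated by $h$, the total Chern class of
$E$ equals that of $\OO_W$ or its inverse. Since $\mathrm{ch}(\OO_W)$ begins with $[W]$,
we get
$$
c_c(E)\equiv\pm(c-1)!\,[W]\pmod h .
$$
The degree of $c_c(E)h^p$ is a polynomial in $n$ with positive leading coefficient. Choose
$n$ so large that this degree is positive and that $E(-1)$ is globally generated. Then
global sections of $E$ generate its $1$-jets at every point.

Let $M$ be the bundle of linear maps $\OO^{r-c+1}\to E$. In its total space, let $\Sigma$
be the locus of non-injective maps and let $\Sigma'$ be the locus of maps whose kernel has
dimension at least two. Then $\Sigma\backslash\Sigma'$ is smooth over $X$ and has
codimension $c$, while $\Sigma'$ is empty or has codimension $2(c+1)>d$. Call a section
$\sigma$ of $M$ {\it good} if it misses $\Sigma'$ and both $\sigma$ and $\sigma|_H$ are
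transversal to $\Sigma$. At a given point of $X$, the $1$-jets that meet
$\Sigma\backslash\Sigma'$ non-transversally have codimension $c+(d-c+1)>d$. At a given point
of $H$ the corresponding codimension is $c+(d-c)>d-1$. Hence a general section is good. For
a good section, $\sigma^{-1}(\Sigma)$ is smooth of pure dimension $p$, is transversal to
$H$, and has class $c_c(E)$ by \cite[Section 14.4]{Ful}. In particular, it is not empty.

Take a general section $\sigma_0$ of $M$ and then a general section $\tau$ of $M(-1)$. Put
$$
\sigma_1=\sigma_0+x\tau,\qquad W_j=\sigma_j^{-1}(\Sigma),\quad j=0,1.
$$
Both sections are good, because the linear map $(\sigma_0,\tau)\mapsto\sigma_1$ is
surjective. This gives (i). The sections agree on $H$, so $D=W_0\cap H=W_1\cap H$ is smooth
of dimension $p-1$.

For a point $y\notin H$, the linear map $(\sigma_0,\tau)\mapsto(\sigma_0(y),\sigma_1(y))$ is
surjective. Thus $y\in W_0\cap W_1$ is a condition of codimension $2c>d$, and
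$W_0\cap W_1=D$ as sets.

Let $Q$ be the pull-back to $D$, under $\sigma_0$, of the normal bundle of $\Sigma$. It is a
quotient of $M|_D$ of rank $c>\dim D$, and it does not depend on $\tau$. Since $M(-1)$ is
globally generated, the image $\overline{\tau}$ of $\tau$ in $Q(-1)$ vanishes nowhere. For
$y\in D$, the tangent space $T_yW_j$ is the kernel of the map $T_yX\to Q_y$ induced by
$\sigma_j$. These two maps differ by $dx\otimes\overline{\tau}(y)$. Therefore
$$
T_yW_0\cap T_yW_1=T_yW_0\cap\Ker(dx)=T_yD,
$$
and $W_0\cap W_1=D$ as schemes.
\end{proof}

\subsection{The linear system}\label{subsection-system}

Let $W_0$, $W_1$ be as in Lemma~\ref{lemma-loci}. Put $D=W_0\cap W_1$ and $S=W_0\cup W_1$, and
let $I$ be the ideal sheaf of $S$. There is an exact sequence
\begin{equation}\label{eq-MV}
0\to\OO_S\to\OO_{W_0}\oplus\OO_{W_1}\to\OO_D\to0 .
\end{equation}
At a closed point $y\in D$, the completed local ring of each $W_j$ is isomorphic to
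$\widehat{\OO}_{D,y}[[x]]$, compatibly with the map to $\widehat{\OO}_{D,y}$. By \eqref{eq-MV},
the completed local ring of $S$ is $\widehat{\OO}_{D,y}[[x_0,x_1]]/(x_0x_1)$. Hence
\begin{equation}\label{eq-tangent}
\dim T_yS=p+1,\qquad y\in D.
\end{equation}

Choose $e\ge1$ such that $I(e-1)$ is globally generated and $H^1(X,I(e))=0$. Consider the
vector space
$$
P=\{s\in H^0(X,\OO(e))\ :\ s|_{W_j}\in k\cdot x^e|_{W_j}\ \mbox{ for }j=0,1\}.
$$
Define linear forms $\lambda_0,\lambda_1$ on $P$ by $s|_{W_j}=\lambda_j(s)x^e$. Since $x^e$
vanishes on $D$, any two multiples of $x^e$ on $W_0$ and $W_1$ glue to a section of $\OO_S(e)$,
and this section extends to $X$. Thus $\lambda_0$ and $\lambda_1$ are linearly independent.

\begin{lemma}\label{lemma-system}
The base locus of $P$ is $D$ as a set, and a general member of $P$ is smooth.
\end{lemma}
\begin{proof}
The space $P$ contains $H^0(X,I(e))$ and $x^e$, and all its elements vanish on $D$. This gives
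the first assertion.

For the second one we count dimensions, as in \cite{KA}. At a point outside $S$, sections of
$I(e)$ generate $1$-jets, so to be singular there is a condition of codimension $d+1$. A member
with $\lambda_0\lambda_1\ne0$ does not meet $S\backslash D$. At a point $y\in D$, the
differentials of sections of $I(e)$ span the annihilator of $T_yS$. By \eqref{eq-tangent}, to be
singular at $y$ is a condition of codimension at least $d-p-1$. Since $2p<d$, this number is
greater than $\dim D=p-1$.
\end{proof}

\subsection{Explicit construction}\label{subsection-explicit}

\begin{theor}\label{theor-constr}
Let $X$ be a smooth projective variety over an algebraically closed field $k$, let $\OO(1)$ be
very ample, and let $W\subset X$ be a subvariety of dimension $p$ with $0<2p<\dim X$. Then there
exist a finitely generated purely transcendental extension $k'$ of $k$, a smooth divisor
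$i:Y\hookrightarrow X_K$ of a section of some $\OO(e)$ over $K=k'(t)$, and a $K_1$-cycle $\xi$ of
dimension $p$ on $Y$, such that
\begin{itemize}
\item[(i)] the restriction map $CH_{p+1}(X)\to CH_p(Y)$ is surjective; in particular, every
element of $i_*CH_p(Y)$ comes from $h\cdot CH_{p+1}(X)$;
\item[(ii)] the residue of $i_*\xi$ at $t=0$ equals $m[W]\in CH_p(X_{k'})$ for some integer
$m\ne0$.
\end{itemize}
\end{theor}
\begin{proof}
Regard $P$ as an affine space of dimension $N$, and let $\Yc\subset X\times P$ be the universal
divisor. Put $K=k(P)$ and let $Y$ be the generic fiber of $\Yc$ over $P$. It is smooth by
Lemma~\ref{lemma-system}, and it is geometrically connected because $d\ge3$. Complete
$\lambda_0,\lambda_1$ to a system of linear coordinates on $P$. Put $t=\lambda_0$ and let $k'$ be
generated over $k$ by the other coordinates.

By Lemma~\ref{lemma-system}, the scheme $\Yc^\circ=\Yc\backslash(D\times P)$ is a vector bundle
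of rank $N-1$ over $X\backslash D$. Hence all the pull-back maps
$$
CH_{p+1}(X)\to CH_{p+1}(X\backslash D)\to CH_{p+N}(\Yc^\circ)\to CH_p(Y\backslash D_K)
$$
are surjective. The last group equals $CH_p(Y)$, since $\dim D<p$. Together with the formula
$i_*i^*\beta=e\,h\cdot\beta$, this proves (i).

Choose a rational equivalence
\begin{equation}\label{eq-equivalence}
W_0-W_1=\sum_\alpha\div(g_\alpha),\qquad g_\alpha\in k(T_\alpha)^*,\quad\dim T_\alpha=p+1 .
\end{equation}
No general position of the $T_\alpha$ is required. If $V\subset X$ is a subvariety of dimension at
least $p$, then $V$ is not contained in the base locus. Thus $V'=\Yc\cap(V\times P)$ is an effective
Cartier divisor on $V\times P$. Extend the operation $V\mapsto[V']$ to cycles by linearity.

All components of $T'_\alpha$ have dimension $p+N$, so none of them lies in $D\times P$. Outside
$D\times P$, the scheme $T'_\alpha$ is a vector bundle over $T_\alpha\backslash D$. Hence
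$T'_\alpha$ is irreducible, is generically reduced, and dominates $T_\alpha$. We obtain a $K_1$-chain
$$
\Xi=\sum_\alpha(T'_\alpha,g_\alpha)
$$
on $\Yc$. There is an equality of cycles
\begin{equation}\label{eq-commute}
\div(g_\alpha|_{T'_\alpha})=(\div(g_\alpha))' .
\end{equation}
Indeed, write $g_\alpha=a/b$ locally on $T_\alpha$, with $a$ and $b$ regular. The components of the
divisors of $a$ and $b$ on $T_\alpha\times P$ have the form $V\times P$ with $\dim V=p$, so they are
not contained in $\Yc$. For two effective Cartier divisors without common components on a variety,
the two ways of intersecting them give the same cycle (see \cite[proof of Theorem 2.4, Case 1]{Ful}).
This is \eqref{eq-commute}.

On $W_j\times P$ the equation of $\Yc$ is $\lambda_jx^e$. As $W_j$ is transversal to $H$, we get
$$
[W'_j]=W_j\times\{\lambda_j=0\}+e\,(D\times P).
$$
The last term is the same for $j=0$ and $j=1$. Therefore \eqref{eq-equivalence} and
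\eqref{eq-commute} give
\begin{equation}\label{eq-main}
\div(\Xi)=W_0\times\{\lambda_0=0\}-W_1\times\{\lambda_1=0\}.
\end{equation}
The right hand side does not meet the generic fiber over $P$. Hence $\Xi$ restricts to a $K_1$-cycle
$\xi_0$ of dimension $p$ on $Y$. By \eqref{eq-main}, the residue of $i_*\xi_0$ at $t=0$ is $[W_0]$.

By Lemma~\ref{lemma-loci}(i), there are non-zero integers $n_0,n_1$ and a cycle $\beta$ of dimension
$p+1$ such that $n_0[W_0]=n_1[W]+h\cdot\beta$ in $CH_p(X)$. The push-forward of the decomposable
$K_1$-cycle $i^*\beta\otimes t$ has residue $e\,h\cdot\beta$. Thus
$$
\xi=e\,n_0\,\xi_0-i^*\beta\otimes t
$$
satisfies (ii) with $m=e\,n_1$.
\end{proof}

\begin{examp}
In $X=\P^3$ one can take for $W_0$, $W_1$ two lines that meet $H$ at their common point $D$. Then $Y$
is a smooth surface that meets each of these lines only at $D$. The plane spanned by the lines cuts out
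on $Y$ a curve with a node at $D$, and $\xi_0$ is this curve together with the ratio of the equations of
the two lines. Nodal curves with such functions are a familiar source of elements in $CH^2(Y,1)$; see
\cite{MS} and \cite[Section 3]{RS}.
\end{examp}

\begin{rmk}
The inequality $2p<\dim X$ cannot be relaxed. If $W$ is a line on a smooth quadric surface, then $Y$ is a
connected curve, and every residue of $i_*\xi$ is proportional to $h$.
\end{rmk}

\begin{rmk}
Part (i) uses the well-known method of computing Chow groups of a generic member through the total space of
the linear system (see, e.g., \cite{Voi}). It applies here because the base locus has dimension less than
$p$, although the base scheme is thick enough to produce $\xi_0$.
\end{rmk}

\section{Residues and periods}\label{section-main}

\subsection{Vertical cycles}\label{subsection-vertical}

Let $f:\Xc\to C$ be a fibration over $\Omega$ and put $n=\dim\Xc$. We use the letter $F$ also for
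multiplication by the class of a fiber. Let $L$ be multiplication by an ample class on $\Xc$.

We need the decomposition theorem and the relative hard Lefschetz theorem
\cite[5.3.8, 5.4.5, 5.4.10]{BBD}, which pass to any algebraically closed field by specialization as in
\cite[Section 6]{BBD}. They say that
$$
Rf_*\Q_l[n]\cong\bigoplus_iP_i[-i],
$$
where the $P_i$ are semisimple perverse sheaves, and that $L^i$ induces isomorphisms $P_{-i}\to P_i$. Each
$P_i$ is a sum of sheaves supported at points and of a sheaf $j_*\Lc_i[1]$, where $\Lc_i$ is a semisimple
local system on an open subset $j:U\hookrightarrow C$. Put
$$
H_a=\bigoplus_iH^a(C,P_i),\qquad\mbox{so that}\qquad H^*(\Xc)=H_{-1}\oplus H_0\oplus H_1 .
$$
The summand $H^a(C,P_i)$ lies in degree $n+i+a$. The operator $F$ comes from $H^2(C)$, so it acts on the
cohomology of each $P_i$ separately. It kills $H_0\oplus H_1$. It maps $H_{-1}$ isomorphically onto $H_1$,
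because invariants and coinvariants of a semisimple local system agree. In particular, $\Imm(F)=H_1$.

\begin{lemma}\label{lemma-vertical}
Let $V_t$ be cycles on finitely many distinct fibers $f^{-1}(t)$ such that $\sum_tV_t$ is homologically
trivial on $\Xc$. Then the class of each $V_t$ lies in $\Imm(F)$.
\end{lemma}
\begin{proof}
The class of $V_t$ comes from the cohomology of $Rf_*\Q_l[n]$ with support at $t$. The cohomology of
$j_*\Lc_i[1]$ with support at a point is concentrated in degree one. Hence the class of $V_t$ lies in
$H_1\oplus S_t$, where $S_t\subset H_0$ is the contribution of the summands supported at $t$. The sum of the
subspaces $S_t$ is direct. As $\sum_tV_t$ has class zero, the component of $V_t$ in $S_t$ vanishes.
\end{proof}

\begin{lemma}\label{lemma-inverse}
Suppose that $B(\Xc)$ holds. Then $F\Theta F=F$ for some $\Q_l$-linear combination $\Theta$ of algebraic
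correspondences. Consequently,
$$
A(\Xc)\cap\Imm(F)=F\cdot A(\Xc).
$$
\end{lemma}
\begin{proof}
The operator $L$ commutes with $F$, so it preserves the filtration $\Imm(F)\subset\Ker(F)$. Write
$L=L_0+L_1+L_2$, where $L_b(H_a)\subset H_{a+b}$. The component $L_0$ is induced by the maps $P_i\to P_{i+2}$
and commutes with $F$. By relative hard Lefschetz, there is an $\mathfrak{sl}_2$-triple that consists of
$L_0$, the grading by $i$, and an operator $\Lambda_0$ preserving each $H_a$. Let $\Lambda_F$ be the inverse
of $F:H_{-1}\to H_1$, extended by zero on $H_{-1}\oplus H_0$. Then $F$, the grading by $a$, and $\Lambda_F$
form a second triple, which commutes with the first one. Thus $L_0+F$ is a Lefschetz operator,
$\Lambda(L_0+F)=\Lambda_0+\Lambda_F$, and
\begin{equation}\label{eq-limit}
F\,\Lambda(L_0+F)\,F=F .
\end{equation}

Put $E(\varepsilon)=L_0+F+\varepsilon L_1+\varepsilon^2L_2$. For a positive integer $s$, let $\gamma_s$ act
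on $H_a$ as multiplication by $s^a$. It preserves cohomological degrees, and
$$
\gamma_s^{-1}(L+s^2F)\gamma_s=E(1/s),\qquad F\gamma_s=\gamma_s^{-1}F=s^{-1}F .
$$
The class $L+s^2F$ is ample. Hence $E(1/s)$ is a Lefschetz operator and
$$
F\,\Lambda(E(1/s))\,F=s^2\,F\,\Lambda(L+s^2F)\,F .
$$
Let $\mathcal R$ be the $\Q_l$-span of the operators induced by algebraic correspondences. By $B(\Xc)$, the
right hand side lies in the linear subspace $F\mathcal RF$. The function
$\varepsilon\mapsto F\Lambda(E(\varepsilon))F$ is rational, is regular at zero, and takes values in this
subspace at infinitely many points. So its value at zero lies there as well. By \eqref{eq-limit}, we get
$F=F\Theta F$ with $\Theta\in\mathcal R$.

Finally, if $v\in A(\Xc)\cap\Imm(F)$, then $v=F\Theta v$ and $\Theta v\in A(\Xc)$.
\end{proof}

\subsection{Residues modulo homological equivalence}\label{subsection-hom}

\begin{theor}\label{theor-hom}
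Let $\Omega$ be an algebraically closed field of infinite transcendence degree over its prime field. The
following are equivalent:
\begin{itemize}
\item[(i)] the Lefschetz standard conjecture holds for all smooth projective varieties over $\Omega$;
\item[(ii)] for every fibration $f:\Xc\to C$ over $\Omega$ and every homologically trivial sum $\sum_tV_t$ of
cycles on distinct fibers, the class of each $V_t$ lies in $F\cdot A(\Xc)$;
\item[(iii)] condition {\rm(H)} holds;
\item[(iv)] condition {\rm(H)} holds for fibrations over $\P^1$.
\end{itemize}
\end{theor}
\begin{proof}
Lemmas~\ref{lemma-vertical} and~\ref{lemma-inverse} show that (i) implies (ii). By \eqref{eq-sum}, the sum of
all residues of a $K_1$-cycle is rationally trivial, so (ii) implies (iii). Clearly, (iii) implies (iv).

Assume (iv). By Lemmas~\ref{lemma-onestep} and~\ref{lemma-AB}, it suffices to prove the following. If $h$ is a
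very ample class on a smooth projective variety over $\Omega$ and $W$ is a subvariety of positive dimension $p$
less than half the dimension of the variety, then the class of $W$ lies in $h\cdot A_{p+1}$.

These data come from a triple $(X,h,W)$ over an algebraically closed subfield $k\subset\Omega$ of finite
transcendence degree. Let $k'$, $Y$, $\xi$, and $m$ be given by Theorem~\ref{theor-constr}. Embed $k'$ in $\Omega$
over $k$, and extend scalars from $k'(t)$ to $\Omega(t)$. By de Jong's theorem \cite[Theorem 4.1]{dJ}, the closure
of $Y_{\Omega(t)}$ in $X_\Omega\times\P^1$ has an alteration $\Xc$, say of degree $n$, that is smooth and
projective over $\Omega$. We get a fibration $f:\Xc\to\P^1$, a morphism $\varphi:\Xc\to X_\Omega$, and a morphism
$g:\Xc_\eta\to Y_{\Omega(t)}$ of degree $n$.

By (iv), the class of $\partial_0(g^*\xi)$ equals $\sum_\nu a_\nu F\cdot\Gamma_\nu$, where $a_\nu\in\Q_l$ and the
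$\Gamma_\nu$ are cycles of dimension $p+1$ on $\Xc$. Apply $\varphi_*$. By \eqref{eq-projection} and
Theorem~\ref{theor-constr}(ii), we obtain
$$
nm\,[W]=\sum_\nu a_\nu\,\varphi_*(F\cdot\Gamma_\nu)\quad\mbox{in}\quad H^*(X_\Omega)=H^*(X).
$$
The class $\varphi_*(F\cdot\Gamma_\nu)$ is the class of any fiber of the cycle $(\varphi,f)_*\Gamma_\nu$ on
$X_\Omega\times\P^1$. In particular, it is the class of the generic fiber, which is a $p$-cycle on $Y_{\Omega(t)}$.
By Lemma~\ref{lemma-extension}(ii) and Theorem~\ref{theor-constr}(i), this class lies in $h\cdot A_{p+1}(X)$. Hence
so does the class of $W$.
\end{proof}

In characteristic zero the Lefschetz conjecture implies all the other standard conjectures (see \cite{Kle94}). So we
have the following.

\begin{corol}
Grothendieck's standard conjectures over $\C$ are equivalent to condition {\rm(H)} for complex fibrations over $\P^1$.
\end{corol}

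\begin{rmk}\label{rmk-dual}
By Poincar\'e duality, (H) can be put in the form of Gorchinskiy's question. Call a class $z\in H^{2p}(\Xc)$
numerically trivial on the generic fiber if $z\cdot F\cdot\Gamma=0$ for all cycles $\Gamma$ of dimension $p+1$. In view
of \eqref{eq-order}, the divisor $\sum_t(z\cdot\partial_t\xi)\,t$ plays the role of the divisor of the period of $z$.
Condition (H) says that this divisor vanishes for all such $z$. Condition (N) says the same for algebraic $z$.
\end{rmk}

\subsection{Residues modulo numerical equivalence}\label{subsection-num}

\begin{prop}\label{prop-periods}
Condition {\rm(N)} holds if and only if all periods of numerically trivial cycles on smooth projective varieties over
$\Omega$ are algebraic over the prime field.
\end{prop}
\begin{proof}
The intersection pairing on $N(\Xc)$ is perfect, so $F\cdot N(\Xc)$ is the orthogonal complement of the kernel of $F$.
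A cycle $Z$ on $\Xc$ lies in this kernel if and only if $Z_\eta$ is numerically trivial. Every cycle on $\Xc_\eta$
extends to $\Xc$. By \eqref{eq-order}, condition (N) therefore means that, for every fibration, the periods of
numerically trivial cycles on $\Xc_\eta$ are constant functions on $C$.

Suppose that the periods over $\Omega$ are algebraic. Any period is defined over a finitely generated field, and such a
field embeds in $\Omega$ if it has the same characteristic. By Lemma~\ref{lemma-extension}(i), periods of numerically
trivial cycles on smooth projective varieties are then algebraic over all fields of this characteristic. Let $Z$ be a
numerically trivial cycle on $\Xc_\eta$. By \cite{dJ}, there is an alteration $g:X'\to\Xc_\eta$, say of degree $n$, with
$X'$ smooth, projective, and geometrically connected over a finite extension $K'$ of $\Omega(C)$. By
\eqref{eq-projection}, the element $\langle Z,\xi\rangle^n$ is the norm from $K'$ of a period of $g^*Z$. Hence it is
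algebraic over the prime field, and $\langle Z,\xi\rangle$ is constant.

Conversely, suppose that a numerically trivial cycle $Z$ on a smooth projective variety $X$ over $\Omega$ has a
transcendental period $u=\langle Z,\xi\rangle$. Descend these data to a finitely generated field $K_0$ and include $u$ in
a transcendence basis of $K_0$. Send $u$ to $t\in\Omega(t)$ and send the rest of the basis to algebraically independent
elements of $\Omega$. This extends to an embedding of $K_0$ in the function field of a curve $C$ over $\Omega$, and $u$
becomes a non-constant function. Alter a projective model of $X_{\Omega(C)}$ over $C$. We obtain a fibration $\Xc\to C$
and a morphism $g:\Xc_\eta\to X_{\Omega(C)}$ of some degree $n$. The cycle $g^*Z$ is numerically trivial and has the
non-constant period $u^n$. Thus (N) fails.
\end{proof}

\begin{theor}\label{theor-num}
Let $\Omega$ be as in Theorem~\ref{theor-hom}. Suppose that hard Lefschetz modulo numerical equivalence fails over
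$\Omega$. Then every element of $\Omega$ that is transcendental over the prime field is a period of a numerically trivial
cycle on a smooth projective variety over $\Omega$. In particular, condition {\rm(N)} implies hard Lefschetz modulo
numerical equivalence.
\end{theor}
\begin{proof}
By Lemma~\ref{lemma-onestep}, the map $h:N_{p+1}(X)\to N_p(X)$ is not surjective for some $X$, some very ample $h$, and
some $p$ with $0<2p<\dim X$. By duality, there are a cycle $Z$ of codimension $p$ and a subvariety $W$ of dimension $p$
such that
$$
h\cdot Z\ \mbox{ is numerically trivial},\qquad\deg(Z\cdot W)\ne0 .
$$
We may assume that these data are defined over an algebraically closed field $k$ of finite transcendence degree. Apply
Theorem~\ref{theor-constr}. By part (i) of that theorem and the projection formula, the cycle $i^*Z$ is numerically
trivial on $Y$. Consider its period
$$
u=\langle i^*Z,\xi\rangle=\langle Z,i_*\xi\rangle\in k'(t)^* .
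$$
By part (ii) and by \eqref{eq-order} for the fibration $X_{k'}\times\P^1\to\P^1$, the order of $u$ at $t=0$ equals
$m\deg(Z\cdot W)\ne0$. Hence $u$ is transcendental. The field $k'(t)$ has finite transcendence degree, so it has an
embedding in $\Omega$ that sends $u$ to any prescribed transcendental element. By Lemma~\ref{lemma-extension}(i), the cycle
$i^*Z$ stays numerically trivial after this extension of scalars.
\end{proof}

\subsection{Consequences on the biextension}\label{subsection-biext}

Denote by (G) the statement from \cite[Question 2.4]{Gor} for the field $\Omega$: all periods of numerically trivial cycles
on smooth projective varieties are roots of unity.

\begin{corol}\label{corol-question}
\hspace{0cm}
\begin{itemize}
\item[(i)] In any characteristic, {\rm(G)} implies hard Lefschetz modulo numerical equivalence. Hence it implies the
decomposition of numerical motives from Lemma~\ref{lemma-motives} and the inequalities
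$\dim N^p(X)\le\dim N^{p+1}(X)$ for $2p<\dim X$.
\item[(ii)] In positive characteristic, {\rm(G)} is equivalent to {\rm(N)} and follows from the Lefschetz standard
conjecture.
\end{itemize}
\end{corol}
\begin{proof}
Part (i) follows from Theorem~\ref{theor-num} and Lemma~\ref{lemma-motives}. In positive characteristic a non-zero element
is algebraic over the prime field if and only if it is a root of unity. Further, $N(\Xc)\otimes\Q_l$ is a quotient of
$A(\Xc)$, so (H) implies (N). Thus (ii) follows from Proposition~\ref{prop-periods} and Theorem~\ref{theor-hom}.
\end{proof}

One might hope to avoid the difficulty by keeping only a part of the biextension. For a homomorphism of abelian groups
$\chi:\Omega^*\to G$, the construction of \cite{Blo89} (see also \cite[Section 4.1]{Gor}) can be carried out with values in
$G$. It assigns to a cycle $Z$ and a rationally trivial cycle $\sum\div(g_\alpha)$ in general position the element
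$$
\chi\Bigl(\prod_\alpha g_\alpha(T_\alpha\cap Z)\Bigr).
$$
This is independent of the choice of the $K_1$-chain exactly when $\chi$ kills the periods of $Z$. For $\Omega=\C$ and
$\chi=\log|\cdot|$, the same expression gives, up to normalization, the archimedean height pairing with a rationally trivial
cycle.

\begin{corol}\label{corol-heights}
Suppose that, for a single non-trivial homomorphism $\chi$, the above element is well defined for all numerically trivial
cycles $Z$ on all smooth projective varieties over $\Omega$. Then hard Lefschetz holds modulo numerical equivalence. In
particular, this is so over $\C$ if the archimedean height pairing extends to numerically trivial cycles with the same formula
on rationally trivial ones.
\end{corol}
\begin{proof}
Otherwise $\chi$ kills all transcendental elements, by Theorem~\ref{theor-num}. Every element of $\Omega^*$ is a ratio of two
transcendental ones, so $\chi$ would be trivial.
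\end{proof}

\end{document}
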